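\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fourier}{\mathcal{F}}
\newcommand{\CalQ}{\mathcal{Q}}
\newcommand{\CalT}{\mathcal{T}}
\newcommand{\Dec}{\mathcal{D}(\mathcal{Q},L^p,\ell^q_u)}
\newcommand{\Good}{\mathcal{H}_v^1}
\newcommand{\Res}{(\mathcal{H}_v^1)^{\urcorner}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\supp}{supp}

\begin{document}

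\title[Warped coorbit spaces by lattice averaging]
{Coorbit spaces for warped time-frequency systems---A short route to decomposition spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holighaus and Voigtlaender have shown that the coorbit spaces of a warped time-frequency system are decomposition spaces. We give a short, self-contained proof of their theorem. The two norms are compared through two finite sums of Fourier multipliers, one of which is averaged over the translates of a lattice. At the exponents $p=q=1$, the same comparison describes the test space of coorbit theory, and this reduces the matching of the two reservoirs to H\"older's inequality. The argument uses no reproducing formula and no abstract coorbit theory. It also lowers the order of admissibility required of the warping function from $d+1$ to $\lfloor d/2\rfloor$.
\end{abstract}

\maketitle

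\section{Introduction}

\emph{Warped time-frequency systems} \cite{HWP,HWB,HVcoorbit} adapt a time-frequency representation to a prescribed frequency scale. The scale is given by a diffeomorphism $\Phi\colon D\to\RR^d$, where $D\subset\RR^d$ is open, and the system generated by a prototype $\theta$ consists of the functions
\begin{equation}\label{eq:system}
 g_{y,\omega}=(\Fourier^{-1}g_\omega)(\bullet-y),\qquad
 g_\omega=|\det \mathrm D\Phi(\omega)|^{1/2}\,\theta\bigl(\Phi(\bullet)-\Phi(\omega)\bigr),
 \qquad (y,\omega)\in\RR^d\times D.
\end{equation}
Two families of smoothness spaces come with this construction. The \emph{coorbit spaces} \cite{FGcoorbit,FR,KSU} measure a weighted mixed norm of the coefficients $\langle f,g_{y,\omega}\rangle$. The \emph{decomposition spaces} \cite{FG,BN} split $\widehat f$ by a discrete partition of unity and measure the sequence of $L^p$-norms of the pieces. The central theorem of Holighaus and Voigtlaender \cite[Theorem~1]{HV} states that the two families agree. Combined with the embedding theory of \cite{Vemb}, it underlies their comparisons of warped coorbit spaces with each other, with Besov and $\alpha$-modulation spaces, and with spaces of dominating mixed smoothness.

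To our knowledge, the proof in \cite[Sections~3 and~4]{HV} is the only one available. It is modelled on the treatment of wavelet coorbit spaces by F\"uhr and Voigtlaender \cite{FV}. A special partition of unity is built by integrating the windows, and is estimated with an oscillatory integral bound from \cite{HVcoorbit}. One inclusion then follows by weak-$\ast$ approximation. The other needs a reproducing formula for distributions, proved with Bochner integrals, and the abstract correspondence principle of \cite{KSU}. Independence of the prototype is imported from \cite{HVcoorbit}. For wavelets, F\"uhr and van Velthoven \cite{FvV} simplified the scheme of \cite{FV} by taking distributions as the reservoir from the outset; they extend the reproducing formula to that reservoir and use a density theorem to compare the norms.

In this note we prove the identification theorem directly from the definitions, keeping the original coorbit reservoir. We use only textbook Fourier analysis and distribution theory.

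\subsection{Main result}

The covering in question is a uniform covering in warped coordinates.

\begin{definition}[\cite{HV}]
For $\delta,r>0$, put $Q_k=\Phi^{-1}(B_{\delta r}(\delta k))$ and $\CalQ=\CalQ_\Phi^{(\delta,r)}=(Q_k)_{k\in\ZZ^d}$.
\end{definition}

The remaining terms in the following statement are defined in Sections~\ref{sub:notation} and~\ref{sec:prelim}.

\begin{maintheorem}\label{thm:main}
Let $\Phi\colon D\to\RR^d$ be a $C^\infty$-diffeomorphism and a $\lfloor d/2\rfloor$-admissible warping function with control weight $v_0$. Let $\kappa$ be a weight on $D$ such that $\kappa_\Phi=\kappa\circ\Phi^{-1}$ is $\tilde\kappa$-moderate, with $\tilde\kappa$ submultiplicative and radially increasing. Let $0\ne\theta\in C_c^\infty(\RR^d)$, $\delta>0$, $r>\sqrt d/2$ and $p,q\in[1,\infty]$, and set
\[
 u_k=\kappa_\Phi(\delta k)\,[\det\mathrm D\Phi^{-1}(\delta k)]^{\frac1q-\frac12},\qquad k\in\ZZ^d.
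\]
Then $\CalQ=\CalQ_\Phi^{(\delta,r)}$ is a decomposition covering of $D$, the weight $u$ is $\CalQ$-moderate, and the canonical map $\Psi$, given by $(\Psi f)(g)=f(\overline g)$, is an isomorphism of Banach spaces
\[
 \Psi\colon\Co(\Phi,L^{p,q}_\kappa)\to\Dec .
\]
\end{maintheorem}

In \cite{HV}, the warping function is assumed to be $(d+1)$-admissible. Theorem~\ref{thm:main} therefore contains \cite[Theorem~1]{HV}, with the same identification map. We do not revisit the applications given there.

The proof has three steps. First, a linear change of variables shows that the warped translates of a test function are uniformly bounded Fourier multipliers on $L^p$ (Lemma~\ref{lem:multiplier}). Second, each translate of a sufficiently fine lattice yields a \emph{finite} expansion of each member of the partition of unity in terms of the windows $g_\omega$. Averaging the resulting scalar inequalities over the translates gives the norm equivalence for all distributions and all prototypes at once (Proposition~\ref{prop:norms}). Third, the case $p=q=1$ of this equivalence describes the space $\Good$ from which the coorbit reservoir is built, and the reservoirs can then be compared by hand (Lemma~\ref{lem:reservoir}).

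The individual tools are classical. The equivalence of continuous and discrete norms goes back to Feichtinger's work on amalgam and decomposition spaces \cite{Fe83,Fe87}; see \cite{Fe26} for a survey. Bounding multipliers by rescaling is standard for structured coverings \cite{BN}. The dual window in Lemma~\ref{lem:dual} is that of the painless expansions of Daubechies, Grossmann and Meyer \cite{DGM}. The use of neighboring pieces in Lemma~\ref{lem:reservoir} follows the duality theory of Feichtinger and Gr\"obner \cite{FG}, and the viewpoint that the voice transform should be studied on all distributions is taken from \cite{FV,FvV,HV}. What we add is a way of combining these tools that makes the coorbit machinery unnecessary.

\subsection{Notation and fundamental definitions}\label{sub:notation}

We write $B_R(\tau)$ for an open Euclidean ball, $|M|$ for Lebesgue measure, $\|\bullet\|_p$ for the norm of $L^p(\RR^d)$, and $p'$ for the conjugate exponent. The constants in $\lesssim$ and $\asymp$ may depend on the fixed data, but not on the functions $f,h$ being estimated or on running variables such as $\tau,\sigma,k$.

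\subsubsection{Weights}
A weight is a positive measurable function. A weight $\mu$ on $\RR^d$ is \emph{$\tilde\mu$-moderate} if $\mu(\tau+\upsilon)\le\mu(\tau)\tilde\mu(\upsilon)$ for all $\tau,\upsilon$. It is \emph{submultiplicative} if it is $\mu$-moderate, and \emph{radially increasing} if $\mu(\tau)\le\mu(\sigma)$ whenever $|\tau|\le|\sigma|$. We call $\mu$ \emph{moderate} if it is $\tilde\mu$-moderate for some submultiplicative, radially increasing $\tilde\mu$. Products and real powers of moderate weights are moderate, and every moderate weight satisfies, for each fixed $R$,
\begin{equation}\label{eq:moderate}
 \mu(\tau)\asymp\mu(\sigma)\qquad\text{if }|\tau-\sigma|\le R.
\end{equation}

\subsubsection{Distributions and Fourier multipliers}
Let $\Fourier h(\xi)=\widehat h(\xi)=\int h(x)e^{-2\pi i\langle x,\xi\rangle}\,dx$. The spaces
\[
 Z(D)=\Fourier\, C_c^\infty(D)\qquad\text{and}\qquad
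 \CalT=\Fourier^{-1}C_c^\infty(D)=\{\overline g: g\in Z(D)\}
\]
carry the topology of $C_c^\infty(D)$. Each $f$ in the dual space $Z'(D)$ has a Fourier transform $\widehat f=f\circ\Fourier$, which is a distribution on $D$. For $h\in\CalT$ we put $\langle f,h\rangle=f(\overline h)$. Functions in $L^2(\RR^d)$ act on $Z(D)$ by integration, and for them this pairing is the usual inner product.

For $m\in C_c^\infty(D)$ and $f\in Z'(D)$, the distribution $m\widehat f$ has compact support. Hence $P[m]f=\Fourier^{-1}(m\widehat f\,)$ is the smooth, polynomially bounded function $y\mapsto\widehat f(e^{2\pi i\langle y,\bullet\rangle}m)$; see \cite[Theorem~7.23]{Rudin}. By the definition of the Fourier transform of a tempered distribution,
\begin{equation}\label{eq:adjoint}
 \langle f,P[\overline m]h\rangle=\int_{\RR^d}P[m]f\cdot\overline h\,dx\qquad\text{for all }h\in\mathcal S(\RR^d).
\end{equation}
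For $m_1,m_2\in C_c^\infty(D)$ we have $P[m_1m_2]f=\Fourier^{-1}m_1\ast P[m_2]f$, so Young's inequality gives
\begin{equation}\label{eq:young}
 \|P[m_1m_2]f\|_p\le\|\Fourier^{-1}m_1\|_1\,\|P[m_2]f\|_p .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

This section fixes the two scales of spaces. The definitions are those of \cite{HV}.

\subsection{Warped systems and their coorbit spaces}

Write $A=\mathrm D\Phi^{-1}$ and $w=\det A$.

\begin{definition}
Let $v_0\colon\RR^d\to[1,\infty)$ be continuous, submultiplicative and radially increasing. A smooth diffeomorphism $\Phi\colon D\to\RR^d$ is an \emph{$N$-admissible warping function} with \emph{control weight} $v_0$ if $w>0$ and the matrices $\phi_\tau(\upsilon)=\bigl(A(\tau)^{-1}A(\tau+\upsilon)\bigr)^T$ satisfy
\begin{equation}\label{eq:admissible}
 \|\partial^\alpha\phi_\tau(\upsilon)\|\le v_0(\upsilon)\qquad\text{for all }\tau,\upsilon\in\RR^d\text{ and }|\alpha|\le N.
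\end{equation}
\end{definition}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. The weight $w$ is moderate, since
\begin{equation}\label{eq:w}
 w(\tau+\upsilon)/w(\tau)=\det\phi_\tau(\upsilon)\le v_0(\upsilon)^d .
\end{equation}
For $\zeta\in C_c^\infty(\RR^d)$ and $\tau\in\RR^d$, we define the \emph{warped translate}
\[
 \zeta^{(\tau)}=\zeta(\Phi(\bullet)-\tau)\in C_c^\infty(D),
\]
extended by zero to $\RR^d$. The functions \eqref{eq:system} lie in $\CalT$, so every $f\in Z'(D)$ has a \emph{voice transform}
\begin{equation}\label{eq:voice}
 Vf(y,\omega)=\langle f,g_{y,\omega}\rangle=w(\tau)^{-1/2}\,\bigl(P[\overline\theta{}^{(\tau)}]f\bigr)(y),\qquad\text{where }\tau=\Phi(\omega).
\end{equation}
It is continuous, because $g_\omega(\xi)$ is smooth in $(\omega,\xi)$ and its support stays in a compact subset of $D$ when $\omega$ does. We measure it in the norm
\[
 \|F\|_{L^{p,q}_\kappa}=\bigl\|\,\omega\mapsto\kappa(\omega)\|F(\bullet,\omega)\|_p\bigr\|_{L^q(D)} .
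\]

\begin{definition}
Let $v=\tilde\kappa\,v_0^d$. (Any larger moderate weight on $\RR^d$ may be used instead.) The \emph{test space} is
\[
 \Good=\bigl\{h\in L^2(\RR^d):\ \widehat h=0\text{ a.e.\ outside }D,\ \ \|h\|_{\Good}:=\|Vh\|_{L^{1,1}_{v\circ\Phi}}<\infty\bigr\}.
\]
The \emph{reservoir} $\Res$ is the Banach space of bounded antilinear functionals on $\Good$. For $f\in\Res$, put $Vf(y,\omega)=f(g_{y,\omega})$. The \emph{coorbit space} is
\[
 \Co(\Phi,L^{p,q}_\kappa)=\bigl\{f\in\Res:\ \|f\|_{\Co}:=\|Vf\|_{L^{p,q}_\kappa}<\infty\bigr\}.
\]
\end{definition}

This definition presupposes that $\Good$ is a normed space containing the $g_{y,\omega}$. We verify this in Section~\ref{sub:reservoir}.

\subsection{Coverings and decomposition spaces}

Let $k^\ast=\{j\in\ZZ^d:Q_j\cap Q_k\ne\emptyset\}$. A \emph{bounded admissible partition of unity} (BAPU) for $\CalQ$ is a family $(\varphi_k)_{k\in\ZZ^d}$ in $C_c^\infty(D)$ with
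\[
 \supp\varphi_k\subset Q_k,\qquad \sum_k\varphi_k=1\text{ on }D,\qquad \sup_k\|\Fourier^{-1}\varphi_k\|_1<\infty .
\]
The family $\CalQ$ is a \emph{decomposition covering} of $D$ if it has a BAPU and the cardinality of $k^\ast$ is bounded. The weight $u$ is \emph{$\CalQ$-moderate} if $u_j\asymp u_k$ for $j\in k^\ast$.

\begin{definition}
Given a BAPU, put $P_k=P[\varphi_k]$. The \emph{decomposition space} is
\[
 \Dec=\bigl\{f\in Z'(D):\ \|f\|_{\mathcal D}:=\bigl\|(u_k\|P_kf\|_p)_{k\in\ZZ^d}\bigr\|_{\ell^q}<\infty\bigr\}.
\]
\end{definition}

\section{The multipliers and partitions of unity induced by $\Phi$}\label{sec:multipliers}

We start with the only estimate that involves derivatives of $\Phi$. Let $n=\lfloor d/2\rfloor+1$. Since $(1+|x|)^{-n}$ is square integrable, the Cauchy--Schwarz inequality and Plancherel's theorem give Bernstein's inequality
\begin{equation}\label{eq:bernstein}
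 \|\Fourier^{-1}m\|_1\lesssim\sum_{|\alpha|\le n}\|\partial^\alpha m\|_2,\qquad m\in C_c^\infty(\RR^d).
\end{equation}

\begin{lemma}\label{lem:multiplier}
Every $\zeta\in C_c^\infty(\RR^d)$ satisfies $\sup_{\tau\in\RR^d}\|\Fourier^{-1}\zeta^{(\tau)}\|_1<\infty$.
\end{lemma}

\begin{proof}
The norm $\|\Fourier^{-1}\bullet\|_1$ is invariant under invertible linear changes of variables, so we may replace $\zeta^{(\tau)}$ by $m=\zeta^{(\tau)}(A(\tau)\,\bullet)$. Put $K=\supp\zeta$ and $F(\upsilon)=A(\tau)^{-1}\Phi^{-1}(\tau+\upsilon)$. Then
\[
 m\circ F=\zeta,\qquad \mathrm DF=\phi_\tau^T,\qquad \supp m=F(K).
\]
By \eqref{eq:w}, we have $|F(K)|=\int_K\det\phi_\tau\lesssim1$. The chain rule gives $(\nabla g)\circ F=\phi_\tau^{-1}\nabla(g\circ F)$ for smooth $g$, and hence
\[
 (\partial^\alpha m)\circ F=X_1^{\alpha_1}\cdots X_d^{\alpha_d}\zeta,
 \qquad\text{where }X_i=\sum_j(\phi_\tau^{-1})_{ij}\,\partial_j .
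\]
For $|\alpha|\le n$, the right-hand side involves derivatives of $\phi_\tau^{-1}$ of order at most $n-1=\lfloor d/2\rfloor$. These are bounded on $K$, uniformly in $\tau$, by \eqref{eq:admissible} and the identities
\[
 \phi_\tau(\upsilon)^{-1}=\phi_{\tau+\upsilon}(-\upsilon),\qquad
 \partial_j(\phi_\tau^{-1})=-\phi_\tau^{-1}(\partial_j\phi_\tau)\phi_\tau^{-1}.
\]
Thus $\|\partial^\alpha m\|_2\le|F(K)|^{1/2}\|\partial^\alpha m\|_\infty\lesssim1$ for $|\alpha|\le n$, and \eqref{eq:bernstein} applies.
\end{proof}

Next, we complete a given prototype to a partition of unity along every translate of a lattice.

\begin{lemma}\label{lem:dual}
Suppose that $\zeta\in C_c^\infty(\RR^d)$ has no zero on some closed, axis-parallel cube of side length $\eps>0$. Then there is $\gamma\in C_c^\infty(\RR^d)$ such that
\begin{equation}\label{eq:dual}
 \sum_{\tau\in\sigma+\eps\ZZ^d}\gamma^{(\tau)}\,\overline\zeta{}^{(\tau)}=1\quad\text{on }D,\qquad\text{for every }\sigma\in\RR^d .
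\end{equation}
\end{lemma}

\begin{proof}
The function $\Theta=\sum_{j\in\ZZ^d}|\zeta(\bullet-\eps j)|^2$ is smooth, positive and $\eps\ZZ^d$-periodic. With $\gamma=\zeta/\Theta$, we get $\sum_j(\gamma\overline\zeta)(\bullet-\eps j)=1$. Evaluate this identity at $\Phi(\xi)-\sigma$.
\end{proof}

\begin{corollary}\label{cor:covering}
The family $\CalQ$ is a decomposition covering of $D$, the weight $u$ is $\CalQ$-moderate, and $|Q_k|\lesssim w(\delta k)$.
\end{corollary}

\begin{proof}
Since $r>\sqrt d/2$, some $\zeta\in C_c^\infty(B_{\delta r}(0))$ has no zero on $[-\delta/2,\delta/2]^d$. Take $\gamma$ from Lemma~\ref{lem:dual} with $\eps=\delta$. By \eqref{eq:dual} and Lemma~\ref{lem:multiplier}, the functions $(\gamma\overline\zeta)^{(\delta k)}$ form a BAPU. If $j\in k^\ast$, then $|j-k|<2r$. This bounds the cardinality of $k^\ast$ and, by \eqref{eq:moderate}, gives $u_j\asymp u_k$. Finally, $|Q_k|=\int_{B_{\delta r}(\delta k)}w\lesssim w(\delta k)$, again by \eqref{eq:moderate}.
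\end{proof}

\section{Identifying the two scales of spaces}\label{sec:identification}

Throughout this section, $(\varphi_k)_{k\in\ZZ^d}$ is an arbitrary BAPU for $\CalQ$.

\subsection{The norm equivalence on $Z'(D)$}

\begin{proposition}\label{prop:norms}
For all $f\in Z'(D)$, we have $\|Vf\|_{L^{p,q}_\kappa}\asymp\|f\|_{\mathcal D}$, where both sides may be infinite.
\end{proposition}

\begin{proof}
Put
\[
 a_k=\|P_kf\|_p,\qquad b(\tau)=\|P[\overline\theta{}^{(\tau)}]f\|_p,\qquad \mu=\kappa_\Phi\,w^{\frac1q-\frac12}.
\]
The weight $\mu$ is moderate with $u_k=\mu(\delta k)$, and $b$ is measurable because $Vf$ is continuous. By \eqref{eq:voice} and the substitution $\omega=\Phi^{-1}(\tau)$, $d\omega=w(\tau)\,d\tau$, we have $\|Vf\|_{L^{p,q}_\kappa}=\|\mu b\|_q$. We must therefore show that $\|\mu b\|_q\asymp\|(u_ka_k)_k\|_{\ell^q}$.

Choose $R$ with $\supp\theta+B_{\delta r}(0)\subset B_R(0)$, and write $\tau\sim k$ if $|\tau-\delta k|<R$. Then $\overline\theta{}^{(\tau)}\varphi_k=0$ unless $\tau\sim k$. Since $\theta\ne0$ is continuous, Lemma~\ref{lem:dual} applies to $\zeta=\theta$ for some $\eps>0$ and yields a function $\gamma$. For all $\tau,\sigma\in\RR^d$ and $k\in\ZZ^d$, we obtain the finite expansions
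\[
 \overline\theta{}^{(\tau)}=\sum_{k\,:\,\tau\sim k}\overline\theta{}^{(\tau)}\cdot\varphi_k
 \qquad\text{and}\qquad
 \varphi_k=\sum_{\tau\in\sigma+\eps\ZZ^d,\ \tau\sim k}\bigl(\varphi_k\gamma^{(\tau)}\bigr)\cdot\overline\theta{}^{(\tau)} .
\]
In each term, the first factor has uniformly bounded norm $\|\Fourier^{-1}\bullet\|_1$, by Lemma~\ref{lem:multiplier} and the BAPU property. Hence \eqref{eq:young} gives
\[
 b(\tau)\lesssim\sum_{k\,:\,\tau\sim k}a_k
 \qquad\text{and}\qquad
 a_k\lesssim\sum_{\tau\in\sigma+\eps\ZZ^d,\ \tau\sim k}b(\tau),
\]
with constants independent of $\sigma$. Integrate the second inequality over $\sigma\in[0,\eps)^d$; this turns the sum into an integral over $B_R(\delta k)$. As $\mu(\tau)\asymp u_k$ for $\tau\sim k$, we arrive at
\begin{equation}\label{eq:twosided}
 (\mu b)(\tau)\lesssim\sum_{k\,:\,\tau\sim k}u_ka_k
 \qquad\text{and}\qquad
 u_ka_k\lesssim\int_{B_R(\delta k)}\mu b\,d\tau .
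\end{equation}
Each $\tau$ is related to a bounded number of indices $k$, and the balls $B_R(\delta k)$ all have the same measure. For $q=\infty$, the claim follows at once. For $q<\infty$, H\"older's inequality shows that \eqref{eq:twosided} remains true with $\mu b$ and $u_ka_k$ replaced by their $q$-th powers. Now integrate the first inequality over $\tau$ and sum the second over $k$.
\end{proof}

\subsection{The embedding $\Res\hookrightarrow Z'(D)$ and its range}\label{sub:reservoir}

Proposition~\ref{prop:norms} holds for all exponents and for every weight $\kappa$ such that $\kappa_\Phi$ is moderate. Applied with $p=q=1$ and with $v\circ\Phi$ in place of $\kappa$, it gives
\begin{equation}\label{eq:H}
 \|h\|_{\Good}\asymp\sum_{k\in\ZZ^d}\nu_k\,\|P_kh\|_1,\qquad\text{where }\nu_k=v(\delta k)\,w(\delta k)^{1/2},
\end{equation}
for all $h\in L^2(\RR^d)$ with $\widehat h=0$ a.e.\ outside $D$. In particular, $\|\bullet\|_{\Good}$ is a norm on $\Good$.

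\begin{lemma}\label{lem:reservoir}
\leavevmode
\begin{enumerate}
\item The space $\CalT$ is continuously and densely embedded in $\Good$.
\item For $f\in\Dec$ and $h\in\CalT$, we have $|\langle f,h\rangle|\lesssim\|f\|_{\mathcal D}\,\|h\|_{\Good}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A compact set $K\subset D$ meets only finitely many $Q_k$. Thus \eqref{eq:H} gives $\|h\|_{\Good}\le C_K\|h\|_1$ for all $h\in\CalT$ with $\supp\widehat h\subset K$. By \eqref{eq:bernstein}, the inclusion $\CalT\subset\Good$ is continuous.

Now let $h\in\Good$ and $\eta>0$. By \eqref{eq:H} and the density of $\mathcal S(\RR^d)$ in $L^1$, there are $h_k\in\mathcal S(\RR^d)$, only finitely many of them nonzero, with $\sum_k\nu_k\|P_kh-h_k\|_1<\eta$. The function $\varphi_k^\ast=\sum_{j\in k^\ast}\varphi_j$ equals $1$ on $Q_k$. Hence $\tilde h=\sum_kP[\varphi_k^\ast]h_k\in\CalT$ satisfies
\[
 \Fourier(h-\tilde h)=\sum_k\varphi_k^\ast\cdot\Fourier(P_kh-h_k).
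\]
Since $\varphi_\ell\varphi_k^\ast=0$ unless $|k-\ell|<4r$, Young's inequality gives
\[
 \|P_\ell(h-\tilde h)\|_1\lesssim\sum_{k\,:\,|k-\ell|<4r}\|P_kh-h_k\|_1 .
\]
Multiply by $\nu_\ell$, which is comparable to $\nu_k$ in this sum, and add over $\ell$. By \eqref{eq:H}, we get $\|h-\tilde h\|_{\Good}\lesssim\eta$.

(2) We have $h=\sum_k\sum_{j\in k^\ast}P[\overline{\varphi_j}]P_kh$, with finitely many nonzero terms. By \eqref{eq:adjoint} and H\"older's inequality,
\[
 |\langle f,h\rangle|\le\sum_k\sum_{j\in k^\ast}\|P_jf\|_p\,\|P_kh\|_{p'}
 \lesssim\|f\|_{\mathcal D}\sum_ku_k^{-1}\|P_kh\|_{p'} .
\]
The Fourier transform of $P_kh$ is supported in $Q_k$ and bounded by $\|P_kh\|_1$. Thus $\|P_kh\|_\infty\le|Q_k|\,\|P_kh\|_1$, and Corollary~\ref{cor:covering} yields
\[
 \|P_kh\|_{p'}\le\|P_kh\|_\infty^{1/p}\,\|P_kh\|_1^{1/p'}\lesssim w(\delta k)^{1/p}\,\|P_kh\|_1 .
\]
Comparing $\kappa_\Phi$ and $w$ with their values at the origin, we see that $\kappa_\Phi^{-1}\lesssim\tilde\kappa$ and $w^{\pm1}\lesssim v_0^d$. Since $|\frac1p-\frac1q|\le1$ and $v_0\geq1$, it follows that
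\[
 u_k^{-1}w(\delta k)^{1/p}=\bigl(\kappa_\Phi^{-1}\,w^{\frac1p-\frac1q}\,w^{\frac12}\bigr)(\delta k)\lesssim\nu_k .
\]
The claim now follows from \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $\CalQ$ and $u$ are contained in Corollary~\ref{cor:covering}. By Lemma~\ref{lem:reservoir}(1), the map $\Psi\colon\Res\to Z'(D)$ is well defined and injective. It satisfies $\langle\Psi f,h\rangle=f(h)$ for $h\in\CalT$. Taking $h=g_{y,\omega}$ gives $V\Psi f=Vf$, so Proposition~\ref{prop:norms} shows that
\begin{equation}\label{eq:final}
 \|f\|_{\Co}\asymp\|\Psi f\|_{\mathcal D}\qquad\text{for all }f\in\Res .
\end{equation}
Conversely, let $f_0\in\Dec$. By Lemma~\ref{lem:reservoir}, the antilinear functional $h\mapsto\langle f_0,h\rangle$ on $\CalT$ has a unique extension $f\in\Res$, and $\|f\|_{\Res}\lesssim\|f_0\|_{\mathcal D}$. Then $\Psi f=f_0$, and $f\in\Co(\Phi,L^{p,q}_\kappa)$ by \eqref{eq:final}. Hence $\Psi$ is an isomorphism of normed spaces from $\Co(\Phi,L^{p,q}_\kappa)$ onto $\Dec$.

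It remains to check completeness. We have just seen that $\|f\|_{\Res}\lesssim\|f\|_{\Co}$. A Cauchy sequence $(f_i)$ in the coorbit space therefore has a limit $f$ in $\Res$, and $Vf_i\to Vf$ pointwise. Fatou's lemma gives $\|f-f_i\|_{\Co}\le\liminf_j\|f_j-f_i\|_{\Co}$, which tends to zero as $i\to\infty$.
\end{proof}

\begin{remark}
The right-hand sides of \eqref{eq:H} and \eqref{eq:final} do not involve $\theta$, and the left-hand sides do not involve $\delta$, $r$ or the BAPU. Up to equivalent norms, the spaces are therefore independent of all these choices.
\end{remark}

\begin{remark}
The hypothesis on $\Phi$ is strictly weaker than that of \cite{HV}. For $d=1$, let $\Phi^{-1}$ be a primitive of $A(\tau)=2+\sin(\tau^2)$. Then $\Phi$ is $0$-admissible with $v_0=3$, so Theorem~\ref{thm:main} applies. It is not even $1$-admissible, because $\phi_\tau'(0)=A'(\tau)/A(\tau)$ is unbounded in $\tau$.
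\end{remark}

\section{Conclusion}

The identification of warped coorbit spaces with decomposition spaces rests on two properties of the warping function: the Jacobian $w$ is moderate, and warped translates of test functions are uniformly bounded Fourier multipliers on $L^1$. Given these, the norm equivalence follows from two finite sums, and its case $p=q=1$ settles the comparison of the reservoirs. Completeness of the coorbit spaces and their independence of the prototype, which are inputs to the proof in \cite{HV}, are obtained here as consequences.

\end{document}
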